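\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\THom}{\mathcal{TH}om}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\DR}{\mathrm{DR}^t}
\newcommand{\Df}{\mathbb Df^*}
\newcommand{\Ltens}{\overset{L}{\otimes}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\makeatletter
\@addtoreset{thm}{section}
\makeatother

\title{\textbf{Constructibility of tempered solutions without resolution of turning points}}
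\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof that the tempered solutions of a holonomic $\D$-module on a complex manifold are constructible on the subanalytic site, as conjectured by Kashiwara and Schapira and proved by Morando. We use neither the Kedlaya--Mochizuki theorem nor asymptotic analysis in several variables. They are replaced by an elementary study of ordinary differential equations with subanalytic parameters.
\end{abstract}

{\small\noindent\textit{2020 MSC.} Primary 32C38; Secondary 32B20, 34E05.\\
\textit{Keywords:} holonomic $\D$-modules, tempered distributions, subanalytic functions.}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

By a theorem of M.~Kashiwara (\cite{K75}), the holomorphic solutions of a holonomic $\D$-module $\M$ on a complex manifold $X$ form a constructible complex. When $\M$ is irregular, this complex forgets how fast the solutions grow. Growth is recorded by the functor $\THom$ of \cite{K84,KS96}, or equivalently by the tempered holomorphic functions on the subanalytic site (\cite{KS01}). In \cite{KS03}, Kashiwara and P.~Schapira conjectured that
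\[
\RHom_{\D_X}\bigl(\M,\THom(G,\OO_X)\bigr)
\]
is $\R$-constructible for every $\R$-constructible complex $G$.

G.~Morando proved this for curves in \cite{Mor07} and in general in \cite{Mor13}. A second proof, which uses the enhanced ind-sheaves of A.~D'Agnolo and Kashiwara (\cite{DK}) and also yields a duality theorem, is due to Kashiwara and Schapira (\cite{KS16}). Both proofs rest on two deep results. One is the resolution of turning points: after blowing up, a meromorphic connection acquires a good formal structure. This was conjectured by C.~Sabbah and proved by K.~Kedlaya and T.~Mochizuki (\cite{Ke1,Ke2,Moc}). The other is the lifting of that structure to multisectors (\cite{Maj,Sab,Moc}). We know of no earlier proof that avoids them.

The proof given here needs neither result. It also does without enhanced sheaves and the regular Riemann--Hilbert correspondence. Its inputs are classical subanalytic geometry, the basic properties of holonomic modules, and two functorial formulas for $\THom$. All of them predate the conjecture and none concerns the structure of irregular singularities.

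The saving is possible because constructibility can be tested on the pieces of a real subanalytic partition. So it is enough to find, on each piece, a basis of flat sections of sizes $e^{\phi_j}$, with $\phi_j$ real and subanalytic (Theorem~\ref{thm:split}). No compatibility between the pieces is needed. We find such bases by induction on the dimension. A cell is swept out by segments joining a lower graph to an upper graph. The inductive hypothesis gives a flag in the space of flat sections for each graph, and two flags always admit a common basis. A monotonicity property of the ordinary differential equation along the segments shows that this basis works between the graphs too.

Several ingredients are borrowed. For meromorphic connections, Theorem~\ref{thm:split} is essentially a known consequence of the two deep results above (compare \cite{DK}), and it is much weaker than they are; our contribution is its direct proof. Dividing the domain of an equation with a parameter into finitely many regions goes back to M.~Iwano and Y.~Sibuya (\cite{IS}). Working at one valuation and concluding by compactness is also Kedlaya's strategy in \cite{Ke2}. Our formal reduction combines the Newton polygon method (compare \cite{Rob}) with the Tschirnhaus shift and variation of constants. Lemma~\ref{lem:cone} is a result of Levinson type (\cite{Lev}), proved by the familiar method of invariant cones. The passage from two graphs to the region between them was suggested by the convexity of apartments in a building. Finally, the use of inverse images to reach a monomial exponent on a real quadrant follows \cite{Mor13}.

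The article has three sections. Section~\ref{sec:review} states the results we quote. Section~\ref{sec:split} constructs the bases of flat sections and involves no $\D$-module theory. Section~\ref{sec:main} proves the constructibility theorem, treating first a real exponential and then an arbitrary holonomic module.

\section{Notations and review}\label{sec:review}

\subsection{Subanalytic sets and functions}

We write \emph{definable} for globally subanalytic. For bounded subsets of $\R^n$ this just means subanalytic. A complex or matrix valued function is definable if its real components are. We freely use analytic cell decomposition, triangulation and definable choice. We also use that a real definable function of $s$ either vanishes for large $s$ or is asymptotic to some $cs^\kappa$, $c\ne0$, as $s\to+\infty$. See \cite{vdD,DM}.

\begin{df}
A function on a definable set is \emph{moderate} if its norm is bounded by a real valued definable function. Neither function is required to be continuous. For nonnegative functions we write $F\lesssim F'$ if $F\le hF'$ with $h$ definable, and $F\approx F'$ if $F\lesssim F'\lesssim F$.
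\end{df}

Let $(x,t)$ be the coordinates of $\R^n\times\R$. A \emph{graph} is a set $\{x\in B,\ t=a(x)\}$ and a \emph{band} is a set $\{x\in B,\ a(x)<t<b(x)\}$, where the base $B$ and the functions $a<b$ are definable. The next statement is the preparation theorem of Parusi\'nski and Lion--Rolin. For this form of it see also \cite[Section~3]{CCMRS} or \cite[Proposition~3.11]{CCRS}.

\begin{thm}[\cite{Par,LR97}]\label{thm:prep}
Let finitely many real definable functions be given on a bounded definable set $S\subset\R^n\times\R$. Then $S$ is a finite union of graphs and bands with the following property. On each band there is a definable $\theta(x)$ such that $\tau=t-\theta(x)$ does not vanish and each given function has the form
\[
f=e_0(x)|\tau|^{q_0}\,F\bigl(e_1(x)|\tau|^{q_1},\dots,e_s(x)|\tau|^{q_s}\bigr).
\]
Here the $e_i$ are definable, the $q_i$ are rational, and the arguments of $F$ lie in $[-1,1]$. The real power series $F$ converges near the closed unit polydisc and has no zero on $[-1,1]^s$.
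\end{thm}

\begin{cor}\label{cor:prep}
On such a band, $|\partial_tf|\le \mathrm{const}\cdot|f/\tau|$. Moreover $f$ has a primitive in $t$ of the form $\psi(x,t)+c(x)\log|\tau|$, with $\psi$ and $c$ definable.
\end{cor}

\begin{proof}
The inequality follows from the chain rule. For the primitive we integrate termwise, as in \cite{LR98}. Expanding $F$ writes $\tau f$ as a series of eigenfunctions of $\tau\partial_t$, with eigenvalues in a discrete subgroup of $\mathbb Q$. Let $c$ be the sum of the terms with eigenvalue $0$. Let $\psi$ be the sum of the other terms, each divided by its eigenvalue. Both power series still converge near the closed polydisc, so $c$ and $\psi$ are definable.
\end{proof}

\begin{thm}[{\cite[Theorem~0.1 and Corollary~4.9]{BM}}]\label{thm:unif}
Let $\Gamma$ be a compact subanalytic set of dimension $n$ in a real analytic manifold $M$. Then $\Gamma=\pi(N)$ for a compact real analytic $n$-manifold $N$ and an analytic map $\pi:N\to M$. Given finitely many analytic functions $\eta_j$ on $M$, one can arrange that every point of $N$ is the centre of a chart in which each $\eta_j\circ\pi$ is either zero or a monomial times a unit.
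\end{thm}

\subsection{$\D$-modules}\label{sub:dmod}

Let $X$ be a complex manifold of dimension $d_X$, and let $D^b_h(\D_X)$ be the bounded derived category of $\D_X$-modules with holonomic cohomology. We need the following standard facts (\cite{Bj,K03}).

The inverse image $\Df$ by a holomorphic map $f:Y\to X$ sends $D^b_h(\D_X)$ to $D^b_h(\D_Y)$. If $\M$ is a holonomic module, then near any point there is a holomorphic function $g\not\equiv0$ such that
\begin{equation}\label{eq:free}
\M[1/g]\simeq\bigl(\OO_X[1/g]^r,\ d-A\bigr).
\end{equation}
Here $r\ge0$, and $A$ is a matrix of $1$-forms with coefficients in $\OO_X[1/g]$ satisfying $dA=A\wedge A$. If \eqref{eq:free} holds, then it also holds for $\Df\M$, with $g\circ f$ and $f^*A$ in place of $g$ and $A$.

\subsection{Tempered De Rham complexes}

Let $\varrho:X\to X_{sa}$ be the morphism to the subanalytic site, and let $\Omega^t_X$ be the complex of tempered holomorphic forms of top degree (\cite{KS01}). For $\M\in D^b_h(\D_X)$ and $G\in D^b_{\R-c}(\C_X)$, set
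\begin{align*}
\DR_X\M&:=\Omega^t_X\Ltens_{\varrho_!\D_X}\varrho_!\M\,[-d_X],\\
T_X(G,\M)&:=\varrho^{-1}\RHom(R\varrho_*G,\DR_X\M)\simeq\THom(G,\Omega_X)\Ltens_{\D_X}\M\,[-d_X].
\end{align*}
The functor $T_X$ is triangulated in each variable and commutes with restriction to open subsets.

\begin{df}[\cite{KS03}]
The complex $\DR_X\M$ is \emph{$\R$-sa-constructible} if $T_X(G,\M)$ is $\R$-constructible for all $G\in D^b_{\R-c}(\C_X)$.
\end{df}

The tempered solution complex of $\M$ is the tempered De Rham complex of its holonomic dual. It is therefore enough to study $\DR_X$.

Let $Q$ be an open subanalytic subset of an open set $W\subset\R^n$. We denote by $\mathcal T_Q=\THom(\C_Q,\D b_W)$ the sheaf on $W$ of distributions on $Q$ which extend across $\partial Q$. A smooth function on $Q$ is \emph{tempered} if it and all its derivatives grow at most polynomially at $\partial Q$, locally on $W$. Tempered functions act on $\mathcal T_Q$ by multiplication (\cite[Section~3]{K84}). By the \L ojasiewicz inequality, $1/g$ is tempered if $g$ is analytic on $W$ and has no zero on $Q$. For an $r\times r$ matrix $A$ of tempered $1$-forms with $dA=A\wedge A$, we write $\mathcal K_Q(A)$ for the complex of differential forms with coefficients in $\mathcal T_Q^{\,r}$ and differential $d-A\wedge$.

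\begin{thm}[{\cite[Section~5]{KS96}, \cite[Theorem~7.4.1]{KS01}}]\label{thm:funct}
The following isomorphisms hold up to shifts which depend only on the dimensions.
\begin{enumerate}
\item[(i)] If $f:Y\to X$ is holomorphic and $G\in D^b_{\R-c}(\C_Y)$ has compact support, then $Rf_*T_Y(G,\Df\M)\simeq T_X(Rf_*G,\M)$.
\item[(ii)] If $X\subset\C^n$ is open and $Q$ is open and subanalytic in $W=X\cap\R^n$, then $\THom(\C_Q,\OO_X)\simeq\mathcal T_Q$ in $D^b(\D_X)$.
\end{enumerate}
\end{thm}

In the situation of (ii), $T_X(\C_Q,\M)$ is thus a shift of the De Rham complex of $\mathcal T_Q\Ltens_{\OO_X}\M$. Suppose that \eqref{eq:free} holds and that $g$ has no zero on $Q$. Then $g$ acts invertibly on $\mathcal T_Q$, so we may replace $\M$ by $\M[1/g]$. Up to a shift, we get
\begin{equation}\label{eq:currents}
T_X(\C_Q,\M)\simeq\mathcal K_Q(A).
\end{equation}

\section{Moderate decomposition of flat connections}\label{sec:split}

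Let $\Omega\subset\R^p$ be a bounded open definable set. Let $A=\sum_kA_k\,dy_k$ satisfy $dA=A\wedge A$, where the $A_k$ are complex $r\times r$ matrices, analytic and definable on $\Omega$. The solutions of $du=Au$ form a local system $\mathcal L$ on $\Omega$.

\begin{df}
Let $S\subset\Omega$ be definable. A tuple $U=(u_1,\dots,u_r)$ of sections of $\mathcal L|_S$ is an \emph{adapted basis} on $S$ if there are real definable functions $\phi_j$ on $S$, called its \emph{exponents}, such that
\[
|u_j|\lesssim e^{\phi_j}\quad(1\le j\le r),\qquad e^{\phi_1+\dots+\phi_r}\lesssim|\det U|.
\]
\end{df}

By Cramer's rule, this says that $U\diag(e^{-\phi_j})$ and its inverse are moderate. It implies $|u_j|\approx e^{\phi_j}$ and $|\det U|\approx\prod_j|u_j|$. The aim of this section is the following

\begin{thm}\label{thm:split}
Every definable subset of $\Omega$ is a finite union of definable sets which carry adapted bases.
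\end{thm}

The first two subsections deal with ordinary differential equations. Flatness enters only in the third.

\subsection{Formal reduction along an ultrafilter}\label{sub:formal}

Fix a bounded definable set $S\subset\R^n\times\R$. Let $\pp$ be an ultrafilter in the Boolean algebra of definable subsets of $S$, and assume that $\pp$ contains no graph. Then every member of $\pp$ contains a band belonging to $\pp$.

The germs along $\pp$ of complex definable functions form a field $K$, with the derivation $f\mapsto f'=\partial_tf$. It is algebraically closed, by definable choice. The bounded germs form a valuation ring whose residue field has characteristic $0$. We write $f\preceq g$ if $f$ is a bounded multiple of $g$, $f\prec g$ if $g\preceq f$ fails, and $f\asymp g$ if $f\preceq g\preceq f$. Set
\[
\nn:=\bigl\{f\in K;\ f\preceq1/(t-\theta(x))\text{ for some real definable }\theta\bigr\}.
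\]
This is a module over the valuation ring, and $f\prec\lambda$ whenever $f\in\nn$ and $\lambda\notin\nn$. Corollary~\ref{cor:prep}, applied to real and imaginary parts, gives
\begin{equation}\label{eq:logder}
f'/f\in\nn\qquad\text{for all }f\in K^\times.
\end{equation}

The \emph{reduction} of a nonzero polynomial over $K$ is obtained by dividing it by a $\preceq$-maximal coefficient and passing to the residue field. The roots of the reduction are the residues of the bounded roots. Roots are always counted with multiplicity.

Let $L\in K[\partial]$ be a monic differential operator of order $r$, where $\partial=\partial_t$. For $a\in K$, write $L=\sum_kc_k(\partial-a)^k$ and define the monic polynomial
\[
P_a(z):=\sum_kc_k(z-a)^k\in K[z].
\]

\begin{lem}\label{lem:roots}
There are $a_1,\dots,a_s\in K$, distinct modulo $\nn$, and positive integers $m_1,\dots,m_s$ with sum $r$, with the following property. For each $j$, exactly $m_j$ roots of $P_{a_j}$ lie in $a_j+\nn$, and its other roots $z$ satisfy
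\[
\prod_z(z-a_j)\asymp\Pi_j:=\prod_{i\ne j}(a_i-a_j)^{m_i}.
\]
\end{lem}

\begin{proof}
We may assume $\nn\ne K$. A \emph{disc} will be a set $\Delta(b,\lambda)=\{z;\ z-b\prec\lambda\}$ with $\lambda\notin\nn$. It is a union of cosets of $\nn$, and any of its points is a centre.

\emph{Changing the centre.} Let $\lambda\notin\nn$ and $e=b-a\preceq\lambda$. Let $\gamma$ be a maximal coefficient of the polynomial $P_a(b+\lambda w)$ in $w$. We claim that
\begin{equation}\label{eq:centre}
P_b(b+\lambda w)-P_a(b+\lambda w)\quad\text{has coefficients in }\gamma\lambda^{-1}\nn.
\end{equation}
Put $B_0=1$ and $B_{l+1}=B_l'+eB_l$. Then $(\partial-a)^k=\sum_l\binom klB_l(\partial-b)^{k-l}$. By \eqref{eq:logder} and induction, $B_l-e^l\in\lambda^{l-1}\nn$. Moreover $c_k\lambda^k\preceq\gamma$, since $\sum c_k\lambda^kw^k$ is obtained from $P_a(b+\lambda w)$ by a bounded translation of $w$. The difference in \eqref{eq:centre} equals $\sum_{k,l}\binom klc_k(B_l-e^l)(\lambda w)^{k-l}$, so the claim follows.

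In particular the two polynomials in \eqref{eq:centre} have the same reduction. Hence all the $P_a$ with $a-b\preceq\lambda$ have the same number $N(\Delta)$ of roots in $\Delta=\Delta(b,\lambda)$. It follows that the number $m(\alpha)$ of roots of $P_a$ in the coset $\alpha=a+\nn$ depends only on $\alpha$. Indeed, for $a,b\in\alpha$, some disc around $\alpha$ contains no root of $P_aP_b$ outside $\alpha$.

The complement of $a+\nn$ is partitioned by the discs $\Delta(a+\mu,\mu)$ with $\mu\notin\nn$. We call them \emph{adjacent} to $a$. Each such disc $\Delta'$ contains $N(\Delta')$ roots of $P_a$.

\emph{Counting the roots.} We prove that every disc $\Delta=\Delta(a,\lambda)$ satisfies
\begin{equation}\label{eq:count}
N(\Delta)=\sum_{\alpha\subset\Delta}m(\alpha),
\end{equation}
by induction on $N=N(\Delta)$. The case $N=0$ is clear. Let $N\ge1$. The reduction of $P_a(a+\lambda w)$ has a zero of order $N$ at $0$, so its $(N-1)$-th derivative has a simple zero there. Hence $(d/dz)^{N-1}P_a$ has a root $b\in\Delta$. Write $P_b=\sum\tilde c_k(z-b)^k$. By \eqref{eq:centre} we have $\tilde c_N\lambda^N\asymp\gamma$ and $\tilde c_{N-1}\lambda^{N-1}\in\gamma\lambda^{-1}\nn$. Thus $\tilde c_{N-1}/\tilde c_N\in\nn$.

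Now $\Delta$ is the disjoint union of $b+\nn$ and of the adjacent discs $\Delta'=\Delta(b+\mu,\mu)$ with $\mu\prec\lambda$. Suppose that $N(\Delta')=N$ for one of them. Then the reduction of $P_b(b+\mu w)$ is a constant multiple of $(w-1)^N$. This gives $\tilde c_{N-1}/\tilde c_N\asymp\mu\notin\nn$, a contradiction. So the inductive hypothesis applies to every $\Delta'$, and counting the roots of $P_b$ gives \eqref{eq:count}.

Applied to large discs, \eqref{eq:count} shows that $\sum_\alpha m(\alpha)=r$. Let the $a_j$ represent the cosets with $m(\alpha)>0$, and put $m_j=m(a_j+\nn)$. By \eqref{eq:count}, a disc $\Delta'=\Delta(a_j+\mu,\mu)$ contains exactly $\sum_{a_i\in\Delta'}m_i$ roots of $P_{a_j}$. Since $z-a_j\asymp\mu$ for all $z\in\Delta'$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:formal}
Let $M$ be an $r\times r$ matrix over $K$. Some substitution $u=Gv$, with $G\in GL_r(K)$, turns $u'=Mu$ into $v'=(D+R)v$, where $D$ is diagonal and $R$ has entries in $\nn$.
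\end{prop}

\begin{proof}
By the cyclic vector lemma (\cite[II, Lemme~1.3]{Del}), we may assume that the system is the companion system of an equation $L\xi=0$, with $L$ monic of order $r$. Take $a_j$ and $m_j$ from Lemma~\ref{lem:roots}. Choose $\tau=t-\theta(x)$ such that $z-a_j\preceq1/\tau$ for every $j$ and every root $z\in a_j+\nn$ of $P_{a_j}$. We use as approximate solutions the germs of the $r$ functions
\[
f_{jk}=\tau^k\exp\textstyle\int a_j\,dt,\qquad 1\le j\le s,\quad 0\le k<m_j.
\]
They need not be definable. But for $Q\in K[\partial]$ we have $Qf_{jk}\in Kf_{jk}$. So by \eqref{eq:logder}, if $Qf_{jk}\ne0$, its logarithmic derivative lies in $a_j+\nn$.

Fix $f=f_{jk}$. Factoring $P_{a_j}$ shows that all coefficients of $P_{a_j}(a_j+w/\tau)$ are $\preceq\tau^{-m_j}\Pi_j$. Since $(\partial-a_j)^lf$ is an integer multiple of $\tau^{-l}f$, we obtain
\begin{equation}\label{eq:upper}
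Lf/f\preceq\tau^{-m_j}\Pi_j.
\end{equation}

Next we build a monic operator $L_f$ of order $r-1$ which kills the other $r-1$ functions and satisfies
\begin{equation}\label{eq:lower}
L_ff/f\asymp\tau^{1-m_j}\Pi_j.
\end{equation}
Start with the monic operator
\[
Q=\tau^{1-m_j}\prod_{0\le l<m_j,\ l\ne k}\bigl(\tau(\partial-a_j)-l\bigr).
\]
It kills $f_{jl}$ for $l\ne k$, and $Qf/f\asymp\tau^{1-m_j}$. Then run through the $f_{il}$ with $i\ne j$. At each step replace $Q$ by $(\partial-\beta)Q$, where $\beta$ is the logarithmic derivative of $Qf_{il}$, or $\beta=a_i$ if $Qf_{il}=0$. The new operator also kills $f_{il}$. The step multiplies $Qf$ by an element of $a_j-a_i+\nn$, which is $\asymp a_j-a_i$. The last operator obtained is $L_f$.

The $L_f$ form a basis of the operators of order $<r$, and the coordinates of such an operator $Q$ are the quotients $Qf/L_ff$. Let $\beta_f$ be the logarithmic derivative of $L_ff$. The operator $(\partial-\beta_f)L_f$ is monic of order $r$ and kills all $r$ functions. Therefore, with $g$ running through these functions,
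\[
L-(\partial-\beta_f)L_f=\sum_g\varepsilon_gL_g,\qquad\varepsilon_g=Lg/L_gg.
\]
By \eqref{eq:upper} and \eqref{eq:lower}, $\varepsilon_g\preceq1/\tau$. In the unknowns $v_f=L_f\xi$, the equation $L\xi=0$ becomes $v_f'=\beta_fv_f-\sum_g\varepsilon_gv_g$.
\end{proof}

\subsection{Ordinary differential equations with parameters}

We use Hermitian norms for vectors and operator norms for matrices.

\begin{lem}\label{lem:cone}
Let $D=\diag(\beta_j)$, $R$ and $\nu\ge\|R\|$ be continuous on an open interval containing $t_0$, and put $\rho_j=\operatorname{Re}\beta_j$. Assume that for each $k<r$, either $\rho_{k+1}=\rho_k$ everywhere or $\rho_{k+1}-\rho_k>2\nu$ everywhere. Then, on either side of $t_0$, the system $v'=(D+R)v$ has solutions $v_1,\dots,v_r$ with
\[
|v_j(t)|\le\sqrt2\,\exp\Bigl(\int_{t_0}^t\rho_j+2I(t)\Bigr),\qquad
|\det(v_1,\dots,v_r)(t)|\ge\exp\Bigl(\sum_j\int_{t_0}^t\rho_j-rI(t)\Bigr),
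\]
where $I(t)=|\int_{t_0}^t\nu|$.
\end{lem}

\begin{proof}
Reversing $t$ and the order of the indices if necessary, we work on the right side $[t_0,b)$. Call $k$ a \emph{gap} if $k=r$ or $\rho_{k+1}-\rho_k>2\nu$. For a gap $k$, write $v=(v_-,v_+)\in\C^k\times\C^{r-k}$.

There is a $k$-dimensional space $V_k$ of solutions with $|v_+|\le|v_-|$ on $[t_0,b)$. This is clear for $k=r$. For $k<r$, let $v$ be a nonzero solution and put $q=|v_+|^2-|v_-|^2$. At a zero of $q$ we have
\[
q'\ge(\rho_{k+1}-\rho_k-2\nu)|v|^2>0.
\]
So $q(s)\le0$ implies $q\le0$ on $[t_0,s]$. We can thus take for $V_k$ a limit point in the Grassmannian, as $s\to b$, of the spaces of solutions with $v_+(s)=0$.

For $v\in V_k$ we have $|v|\le\sqrt2|v_-|$, and hence $(|v_-|^2)'\le2(\rho_k+2\nu)|v_-|^2$. Let $k(j)$ be the least gap $\ge j$, so that $\rho_{k(j)}=\rho_j$. Since $\dim V_{k(j)}\ge j$, we can successively choose $v_j\in V_{k(j)}$ so that the $v_j(t_0)$ are orthonormal. The first estimate follows by integration, and the second from Liouville's formula.
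\end{proof}

\begin{df}\label{df:normal}
Let $M(x,t)$ be a definable $r\times r$ matrix. A band is \emph{normal} for $M$ if, on this band, $M$ is continuous in $t$ and $\partial_tu=Mu$ has a fundamental matrix $Z=H\diag(e^{\Lambda_j})$ such that
\begin{enumerate}
\item[(i)] $H$ and $H^{-1}$ are moderate;
\item[(ii)] $\Lambda_j=\psi_j(x,t)+c_j(x)\log|t-\theta(x)|$, where $\psi_j$, $c_j$, $\theta$ are real and definable and $t-\theta$ does not vanish;
\item[(iii)] each $\Lambda_{j+1}-\Lambda_j$ is nondecreasing in $t$.
\end{enumerate}
No regularity of $Z$ with respect to $x$ is required.
\end{df}

\begin{prop}\label{prop:ode}
Let $M$ be a definable square matrix on a bounded definable set $S\subset\R^n\times\R$. Then $S$ is a finite union of graphs and normal bands.
\end{prop}

\begin{proof}
A band contained in a normal band is normal. So the finite unions of graphs and normal bands form an ideal in the Boolean algebra of definable subsets of $S$. If $S$ is not in this ideal, some ultrafilter $\pp$ is disjoint from it. We reach a contradiction by finding a normal band in $\pp$.

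Apply Proposition~\ref{prop:formal}, and let $\rho_j$ be the real parts of the diagonal entries of $D$. Moving elements of $\nn$ from $D$ to $R$, we may assume that each $\rho_i-\rho_j$ is either zero or outside $\nn$. We number the germs $\rho_j$ increasingly. As germs, $\|R\|\le\nu:=c/|t-\theta(x)|$ for some definable $\theta$ and some positive integer $c$. Hence there is a band in $\pp$ on which $G$ is invertible, all the data are analytic in $t$, and Lemma~\ref{lem:cone} applies for every $x$.

Let $t_0(x)$ be the midpoint of the fibre over $x$. Its graph cuts the band into two bands, one of which belongs to $\pp$. On that one, take the solutions $v_j$ of the lemma and set $Z=G\cdot(v_1,\dots,v_r)$. The function $e^{I}$ is definable, so (i) and (iii) hold with $\Lambda_j=\int_{t_0}^t\rho_j$. By Corollary~\ref{cor:prep}, on a smaller band in $\pp$ the $\rho_j$ have primitives of the form (ii). These differ from the previous $\Lambda_j$ by functions of $x$, which we absorb by rescaling the columns of $Z$.
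\end{proof}

\subsection{From two graphs to the band between them}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We use induction on the dimension of the given set $S\subset\Omega$. Finite sets are trivial, so let $\dim S=n+1$. By induction we may discard subsets of smaller dimension.

Put $\|A\|=\max_k\|A_k\|$. Embed $S$ in $\R^{1+p}$ by
\[
y\longmapsto\bigl((1+\|A(y)\|)^{-1},\,y\bigr)
\]
and decompose the image into analytic cells. A cell of dimension $n+1$ is parametrized by its free coordinates $(x,t)$, taken in their natural order. They range over a bounded open cell $C\subset\R^n\times\R$. We write $y=y(x,t)$ and identify $C$ with its image in $\Omega$. The purpose of the extra first coordinate is that, if $n\ge1$, then $\|A\|$ depends only on $x$.

Sections of $\mathcal L|_C$ satisfy $\partial_tu=Mu$, where $M=\sum_kA_k\,\partial_ty_k$. By Proposition~\ref{prop:ode} and a further cell decomposition, we may assume that the cell $C=\{x\in B,\ a(x)<t<b(x)\}$ is normal for $M$ and that each $y_k$ is monotone in $t$. We keep the notation of Definition~\ref{df:normal}. Since $C$ is simply connected, $V=\Gamma(C,\mathcal L)$ has dimension $r$.

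If $n=0$, the $c_j$ are constants, and the columns of $Z$ form an adapted basis with exponents $\psi_j$. From now on $n\ge1$. We shall repeatedly partition $B$ into finitely many definable sets and treat each one separately.

\smallskip
\emph{Step 1: choice of the basis.} The $y_k$ are bounded and monotone in $t$, and $\|A\|$ is independent of $t$. So by definable choice there are definable functions $a<t_0<t_1<b$ on $B$ such that $\|A\|\sum_k|\partial_ty_k|$ has integral at most $1$ over $(a,t_0)$ and over $(t_1,b)$. By Gronwall's lemma, parallel transport within these two intervals is uniformly bounded. It therefore suffices to find a basis of $V$ adapted on
\[
C'=\{x\in B,\ t_0(x)\le t\le t_1(x)\}.
\]
Its exponents can then be extended to $C$ by making them constant in $t$ on the two end intervals.

Apply the inductive hypothesis to the graphs of $t_0$ and $t_1$. After partitioning $B$, each graph is connected and carries an adapted basis whose exponents are in increasing order. These two bases extend to bases of $V$, and so define two complete flags in $V$. Any other basis defining one of these flags is adapted on the corresponding graph, with the same exponents, because the exponents increase.

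By the Bruhat decomposition, there is a basis $U=(u_1,\dots,u_r)$ of $V$ which defines each of the two flags when suitably ordered. So $U$ is adapted on both graphs, with exponents $\phi^0_i(x)$ and $\phi^1_i(x)$, say. After partitioning $B$ and renumbering the $u_i$, the differences $\delta_i=\phi^1_i-\phi^0_i$ satisfy $\delta_1\le\dots\le\delta_r$.

\smallskip
\emph{Step 2: estimates between the graphs.} Write $U=Z\,T(x)$. By (i),
\begin{equation}\label{eq:sizes}
|u_i|\approx\max_j|T_{ji}|e^{\Lambda_j},\qquad|\det U|\approx|\det T|\,e^{\Lambda_1+\dots+\Lambda_r}.
\end{equation}
For each $x$ choose a permutation $\sigma=\sigma_x$ such that $|\det T|\le r!\prod_i|T_{\sigma(i)i}|$. It need not depend definably on $x$. Put
\[
E_i=|T_{\sigma(i)i}|\,e^{\Lambda_{\sigma(i)}}>0.
\]
Then $E_i\lesssim|u_i|$ and $|\det U|\lesssim\prod_iE_i$. On the two graphs we also have $\prod_i|u_i|\approx|\det U|$. Hence, on the two graphs,
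\begin{equation}\label{eq:E}
|u_i|\approx E_i,\qquad|\det U|\approx\prod_iE_i.
\end{equation}
By (iii), each ratio $|T_{ji}|e^{\Lambda_j}/E_i$ is monotone in $t$. So on $C'$ it is bounded by the larger of its values at $t_0$ and $t_1$, and these are moderate. The ratio of $|\det T|e^{\Lambda_1+\dots+\Lambda_r}$ to $\prod_iE_i$ does not depend on $t$. In view of \eqref{eq:sizes}, it follows that \eqref{eq:E} holds on all of $C'$.

\smallskip
\emph{Step 3: removing the permutation.} Write $F\equiv F'$ for $e^F\approx e^{F'}$. Set $\ell_j(x,t)=\Lambda_j(x,t)-\Lambda_j(x,t_0)$. By \eqref{eq:E} at $t_0$ and at $t_1$,
\[
\log E_i\equiv\phi^0_i+\ell_{\sigma(i)},\qquad\ell_{\sigma(i)}(x,t_1)\equiv\delta_i.
\]
Both $\ell_i(x,t_1)$ and $\delta_i$ are nondecreasing in $i$. Sorting two $r$-tuples does not increase their distance in the sup norm, so
\begin{equation}\label{eq:end}
\ell_i(x,t_1)\equiv\delta_i.
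\end{equation}
Thus $\ell_{\sigma(i)}-\ell_i$ is monotone in $t$, vanishes at $t_0$, and is $\equiv0$ at $t_1$. It is therefore $\equiv0$ on $C'$, and $\log E_i\equiv\phi_i^0+\ell_i$ there.

\smallskip
\emph{Step 4: removing the logarithm.} It remains to show that $\ell_i$ is $\equiv$ a definable function on $C'$. By (ii), $\ell_i$ is a definable function plus $c_i\log q$, where $q=(t-\theta)/(t_0-\theta)>0$. Put $q_1(x)=q(x,t_1)$. By \eqref{eq:end}, $c_i\log q_1\equiv g$ for some definable function $g$ on $B$.

We claim that $\min(|c_i|,\,q_1+1/q_1)$ is bounded by a constant $K_0$. Otherwise it tends to infinity along a definable curve $x(s)$, as $s\to+\infty$. Along this curve $\log q_1\sim\kappa\log s$ with $\kappa\ne0$, and $c_i\log q_1-g=O(\log s)$. Since $|c_i|\to\infty$, we get $g/c_i\sim\kappa\log s$. This is impossible for a definable function.

Where $|c_i|\le K_0$, we have $c_i\log q\equiv0$. On the rest of $C'$, $q$ stays in $[1/K_0,K_0]$, so $\log q$ is definable. By \eqref{eq:E}, $U$ is adapted on $C'$.
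\end{proof}

\section{$\R$-sa-constructibility of tempered De Rham complexes}\label{sec:main}

We can now prove the conjecture of Kashiwara and Schapira.

\begin{thm}\label{thm:main}
For every complex manifold $X$ and every $\M\in D^b_h(\D_X)$, the complex $\DR_X\M$ is $\R$-sa-constructible.
\end{thm}

Call a relatively compact subanalytic set $S\subset X$ \emph{good for $\M$} if $T_X(\C_\sigma,\M)$ is $\R$-constructible for every locally closed subanalytic set $\sigma\subset S$. For the standard properties of constructible sheaves used below, see \cite[Chapter~VIII]{KS90}.

\begin{lem}\label{lem:good}
Subanalytic subsets and finite unions of good sets are good. If $f:Y\to X$ is holomorphic and $S\subset Y$ is good for $\Df\M$, then $f(S)$ is good for $\M$.
\end{lem}

\begin{proof}
Given a finite stratification of $\sigma$, the sheaf $\C_\sigma$ is an iterated extension of the constant sheaves on the strata. This gives the first assertion. For the second, let $\sigma\subset f(S)$. By definable choice and stratification, we may assume that $f$ maps a locally closed subanalytic set $\sigma'\subset S$ homeomorphically onto $\sigma$. Then $Rf_*\C_{\sigma'}\simeq Rf_!\C_{\sigma'}\simeq\C_\sigma$. We conclude by Theorem~\ref{thm:funct}(i), since $Rf_*$ preserves the constructibility of complexes with compact support.
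\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the statement
\begin{itemize}
\item[$(\mathrm C_n)$] for all $X$ and $\M$, every relatively compact subanalytic subset of $X$ of real dimension at most $n$ is good for $\M$.
\end{itemize}
By triangulation, an $\R$-constructible complex is locally a finite iterated extension of shifts of sheaves $\C_\sigma$, with $\sigma$ in its support. So $(\mathrm C_n)$ implies that $T_X(G,\M)$ is $\R$-constructible whenever $\dim\operatorname{supp}G\le n$. It suffices to prove $(\mathrm C_n)$ for all $n$.

A holonomic module on a point is a finite dimensional vector space, so $(\mathrm C_0)$ follows from Lemma~\ref{lem:good}. Assume $(\mathrm C_{n-1})$ and let $\dim S=n$. Write $\overline S=\pi(N)$ as in Theorem~\ref{thm:unif}. In a small chart around any point of $N$, the map $\pi$ extends to a holomorphic map $f$ from an open subset of $\C^n$ to $X$. By Proposition~\ref{prop:real} below, this point has a neighbourhood in $N$ which is good for $\Df\M$. Finitely many such neighbourhoods cover $N$, so $S$ is good by Lemma~\ref{lem:good}.
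\end{proof}

The next two subsections prove the proposition just used.

\subsection{The case of a real exponential}

The following computation is modelled on the usual proof of the Dolbeault lemma.

\begin{lem}\label{lem:exp}
Let $W\subset\R^n$ be an open cube centred at $0$, and let $Q=\{y\in W;\ y_1,\dots,y_n>0\}$. Let $\phi=\varepsilon\,y^{-m}$, where $m\in\mathbb Z_{\ge0}^n$ and $\varepsilon:W\to\R$ is analytic and either identically zero or nowhere zero. Then $\mathcal K_Q(d\phi)\simeq\C_F$, where, taking closures in $W$,
\[
F=\overline Q\ \text{ if }\varepsilon\le0,\qquad F=\overline Q\setminus\{y^m=0\}\ \text{ if }\varepsilon>0.
\]
\end{lem}

\begin{proof}
The sheaf $H^0\mathcal K_Q(d\phi)$ is a subsheaf of $\C_{\overline Q}\cdot e^\phi$. So it suffices to compute the cohomology of the stalk at each $p\in\overline Q$. If $\phi$ is analytic at $p$, multiplication by $e^\phi$ reduces us to $\phi=0$. Otherwise we may assume $p_1=0$ and $m_1>0$, and absorb $|\varepsilon|$ into the coordinate $y_1$. In both cases $\phi=c\,y^{-m}$ with $c$ constant. Either $c\le0$ and $p\in F$, or else $c>0$, $p_1=0$, $m_1>0$ and $p\notin F$.

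The stalk is the inductive limit of the complexes of extendable currents on the boxes $B=\prod_i(\alpha_i,\beta_i)$ cut out on $Q$ by small boxes around $p$. These are the Koszul complexes of the commuting operators $\nabla_i=\partial_i-\partial_i\phi$. Write $y=(y_1,y')$ and $B=(\alpha_1,\beta_1)\times B'$.

\emph{The operator $\nabla_1$ is surjective.} An extendable distribution on $B$ is a finite sum of derivatives of bounded continuous functions. Substituting $\partial_i=\nabla_i+\partial_i\phi$, we write it as a finite sum of terms $\nabla^\gamma g$, with $g$ continuous and $O((y_1\cdots y_n)^{-l})$ for some $l\ge0$. As the $\nabla_i$ commute, it suffices to solve $\nabla_1h=g$. Take
\[
h(y)=\int_{s_0}^{y_1}e^{\phi(y)-\phi(s,y')}g(s,y')\,ds,\qquad
s_0=\begin{cases}\beta_1&\text{if }c\le0,\\0&\text{if }c>0.\end{cases}
\]
If $c\le0$, then $s\ge y_1$ and the exponential is at most $1$. If $c>0$, then $s\le y_1$ and $\phi(s,y')-\phi(y)\ge(\inf_B\phi)(y_1/s-1)$. In both cases the exponential is $O((s/y_1)^l)$. So $h=O((y_1\cdots y_n)^{-l})$, and $h$ is extendable.

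\emph{The case $c>0$.} Let $u$ be extendable with $\nabla_1u=0$. Then $u=e^\phi v(y')$ for a distribution $v$ on $B'$. Take $\chi\in C_c^\infty((1,2))$ with integral $1$. For $g\in C_c^\infty(B')$ and small $\delta>0$,
\[
\langle v,g\rangle=\bigl\langle u,\ e^{-\phi}\,\delta^{-1}\chi(y_1/\delta)\,g(y')\bigr\rangle.
\]
As $\delta\to0$, the test function on the right tends uniformly to $0$ with all its derivatives. Hence $v=0$. So $\nabla_1$ is bijective and the complex is exact.

\emph{The case $c\le0$.} The function $e^\phi$ is bounded, so $H^0=\C e^\phi$. Let $\omega$ be a closed extendable current of positive degree on a bounded box $B\subset\R_{>0}^n$. We show, by induction on $n$ and for all $c\le0$, that $\omega$ has an extendable primitive after an arbitrarily small decrease of the $\beta_i$. For $n=0$ there is nothing to prove.

Since $\nabla_1$ is surjective, we may subtract a coboundary and assume that $\omega$ does not involve $dy_1$. Then $\nabla_1\omega=0$. Fix $\beta\in(\alpha_1,\beta_1)$ and put $\phi_\beta(y')=\phi(\beta,y')$. We have $\omega=e^{\phi-\phi_\beta}\omega'$, where $\omega'$ is a current on $B'$ which is closed for $d-d\phi_\beta\wedge$.

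For $y_1>\beta$, the function $e^{\phi_\beta-\phi}$ is at most $1$, hence tempered. Averaging $e^{\phi_\beta-\phi}\omega$ in $y_1$ against a test function supported in $(\beta,\beta_1)$ shows that $\omega'$ is extendable. By induction, $\omega'$ has an extendable primitive $\zeta$ on a slightly smaller box. For $y_1<\beta$, the function $e^{\phi-\phi_\beta}$ is at most $1$, hence tempered. There $e^{\phi-\phi_\beta}\zeta$ is an extendable primitive of $\omega$.
\end{proof}

\subsection{The case of a holonomic module along $\R^n$}

\begin{prop}\label{prop:real}
Assume $(\mathrm C_{n-1})$. Let $X\subset\C^n$ be open and let $\M\in D^b_h(\D_X)$. Then every point of $X\cap\R^n$ has a neighbourhood in $\R^n$ which is good for $\M$.
\end{prop}

\begin{proof}
Using truncation triangles, we may assume that $\M$ is a module. Shrinking $X$ to a polydisc, we may assume that \eqref{eq:free} holds. Take a small open real cube around the point, and let $\Omega$ be the complement in it of $\{g=0\}$. The removed set has dimension $<n$, and $A$ is definable on $\Omega$. By Theorem~\ref{thm:split}, cell decomposition and $(\mathrm C_{n-1})$, it suffices to prove that an open cell $C\subset\Omega$ carrying an adapted basis $U$ is good.

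Let $\phi_j$ be the exponents of $U$. Subdividing $C$ and replacing bounded exponents by $0$, we may assume that each $\phi_j$ is continuous, and that either $\phi_j=0$ or $|\phi_j|\ge1$ on $C$. Put $\Phi=\diag(\phi_j)$ and $H=Ue^{-\Phi}$. We may also assume that $\|H^{\pm1}\|\le h$ with $h\ge1$ definable and continuous. Define bounded functions on $C$ by
\[
\eta_0=\min\bigl(1/h,\ \operatorname{dist}(\cdot,\partial C)\bigr),\qquad
\eta_j=\begin{cases}1/\phi_j&\text{if }\phi_j\ne0,\\1&\text{if }\phi_j=0.\end{cases}
\]
Let $\Gamma\subset\R^n\times\R^{r+1}$ be the closure of the graph of $(\eta_0,\dots,\eta_r)$. The graph itself is the part of $\Gamma$ where the coordinate $\eta_0$ is nonzero. Apply Theorem~\ref{thm:unif} to $\Gamma$ and the coordinates $\eta_j$, and discard the components of $N$ on which $\eta_0$ vanishes identically. Projecting to $\R^n$, we get an analytic map $f:N\to\overline C$ whose image contains $C$.

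Fix a point of $N$ and a small cubical chart $W$ centred at it, as in Theorem~\ref{thm:unif}. Extend $f$ to a holomorphic map $Y\to X$, where $Y\subset\C^n$ is open and $Y\cap\R^n=W$. By Lemma~\ref{lem:good} and the compactness of $N$, it suffices to show that a smaller cube is good for $\Df\M$. By $(\mathrm C_{n-1})$, we need only treat its intersection with each open quadrant $Q$ of $W$. Changing signs, we take $Q$ to be the positive quadrant.

On $Q$ the function $\eta_0$ has no zero, so $f(Q)\subset C$. Each $\phi_j\circ f$ has the form required in Lemma~\ref{lem:exp}. The matrices $(H\circ f)^{\pm1}$ are bounded by $1/\eta_0$, so they have polynomial growth. The forms $f^*A$ and $d(\Phi\circ f)$ are tempered on $Q$, and
\[
d(H\circ f)=(f^*A)(H\circ f)-(H\circ f)\,d(\Phi\circ f).
\]
Differentiating this identity repeatedly shows that $H\circ f$ is tempered, and hence so is its inverse. By the same identity, multiplication by $H\circ f$ is an isomorphism
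\[
\bigoplus_j\mathcal K_Q\bigl(d(\phi_j\circ f)\bigr)\overset\sim\longrightarrow\mathcal K_Q(f^*A).
\]
By \eqref{eq:currents} and Lemma~\ref{lem:exp}, the complex $T_Y(\C_Q,\Df\M)$ is $\R$-constructible.

Finally, let $\sigma\subset Q$ be locally closed, subanalytic and relatively compact in $W$. Its boundary $\partial\sigma$ in $\R^n$ has dimension $<n$. By $(\mathrm C_{n-1})$, the complex $T_Y(\C_{Q\setminus\partial\sigma},\Df\M)$ is $\R$-constructible. The set $\sigma\setminus\partial\sigma$ is open and closed in $Q\setminus\partial\sigma$. So $T_Y(\C_{\sigma\setminus\partial\sigma},\Df\M)$ is a direct summand of this complex and is $\R$-constructible. By $(\mathrm C_{n-1})$ again, so is $T_Y(\C_\sigma,\Df\M)$.
\end{proof}

\end{document}
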